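\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corr}{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bL}{\mathbf{\Lambda}}
\newcommand{\bS}{\mathbf{\Sigma}}

\begin{document}
\begin{center}
\vskip 0.6cm
{\large \bf A Second-Moment Proof that Amplify and Forward Relaying\\
Achieves the Asymptotic Capacity of a Parallel MIMO Relay Network}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
This paper revisits the half-duplex network in which an $M$-antenna
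transmitter reaches an $M$-antenna receiver through $K$ parallel relays with
$N\geq M$ antennas each. Oveis Gharan, Bayesteh, and Khandani showed that
their Incremental Cooperative Beamforming Scheme comes within $O(1/\log K)$ of
the capacity as $K\to\infty$. We give a short, self-contained proof of this
theorem. The scheme is rewritten as matched filtering over the active relays,
after which Chebyshev's inequality for a single random variable controls the
rate. The proof applies to a general switching threshold. As by-products, a
different threshold reduces the gap to $O(1/\sqrt K)$, and the sufficient relay
power drops from $\omega(\log^9(K)/K)$ to $\omega(1/K)$.
\end{abstract}

\section{Introduction}

\subsection{Motivation}

If the relays of a parallel network could pool their observations, they would
form one receiver with $KN$ antennas. The capacity of that point-to-point link
bounds the capacity of the network from above. The main theorem of \cite{obk}
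states that an Amplify and Forward (AF) scheme attains this bound in the limit
of many relays. Its proof takes five lemmas and two appendices. Our aim is to
show that the theorem is essentially a weak law of large numbers.

\subsection{History}

The Gaussian parallel relay network goes back to Schein and Gallager
\cite{schein}. Gastpar and Vetterli \cite{gastpar} established the asymptotic
optimality of AF for large single-antenna networks. For MIMO fading links,
B\"olcskei, Nabar, Oyman, and Paulraj \cite{bnop} determined the capacity as
$\frac M2\log K+O(1)$, using matched filters at the relays and the law of large
numbers.

Reference \cite{obk} removed the $O(1)$ uncertainty by introducing the
Incremental Cooperative Beamforming Scheme (ICBS). This is the work closest to
ours, and the only earlier proof of the theorem that we know. It relies on the
independence of the singular vectors and singular values of a Gaussian matrix,
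the Beta law for pieces of an isotropic vector, the density of the smallest
singular value, a moderate-deviation form of the central limit theorem, and a
term-by-term expansion of a perturbed determinant.

Averaging over the relays also appears in later work. Reference \cite{wang}
applies the law of large numbers to relays that combine a matched filter with
zero forcing, which leads to weighted sums of the matrices $\bH_k^H\bH_k$.
Reference \cite{huang} applies it to single-antenna relays with conferencing
links. In \cite{jeon}, Chebyshev's inequality is used to lower-bound an ergodic
rate in a two-user network with many relays.

\subsection{Contributions and Relation to Previous Works}

We prove Theorem 1 of \cite{obk}, including the $O(1/\log K)$ gap, for the same
scheme and the same threshold. None of the five tools listed above is used, and
no lemma of \cite{obk} is assumed. Two observations make this possible.

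First, the singular vectors cancel. Up to an invertible map at the receiver,
the end-to-end channel matrix is the Gram matrix of the active relays. It is
positive semidefinite, so eigenvalue bounds replace the determinant expansion.

Second, although the decision to turn a relay off depends on all the uplink
channels, it is dominated by a test that involves the channels of that relay
alone. The energy lost by turning relays off is therefore bounded by a sum of
i.i.d. terms.

The same argument strengthens the other large-$K$ results of \cite{obk}. The
outage probability improves from $O(\log^4(K)/\sqrt K)$ to $O(\log^2(K)/K)$,
and relay power $\omega(1/K)$ suffices in place of $\omega(\log^9(K)/K)$. The
high-SNR theorem of \cite{obk} concerns fixed $K$ and is not revisited. All
comparisons refer to the arXiv version of \cite{obk}.

From \cite{obk} we borrow the scheme, the product-norm estimate of a relay's
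output power, and the plan of bounding the rate on a likely event while using
its nonnegativity elsewhere. Truncation followed by Chebyshev's inequality is
the classical route to the weak law. The formula for $\|\bG^\dagger\|^2$ in
Lemma 2 is the negative second moment identity of \cite{taovu}.

Sections II and III fix the model and the scheme, Section IV contains the
proof, and Section V concludes.

\subsection{Notation}

We write $\mathbf A^H$, $\mathbf A^\dagger$, $|\mathbf A|$, and $\|\mathbf A\|$
for the conjugate transpose, pseudo-inverse, determinant, and Frobenius norm of
$\mathbf A$. The symbol $\preccurlyeq$ is the positive semidefinite order,
$\bI$ is the $M\times M$ identity, and $\mathbf 1\{\cdot\}$ is an indicator.
Logarithms are natural. The parameters $M$, $N$, and $P$ are fixed, and the
constants in $O(\cdot)$ depend only on them.

\section{System Model}

We use the model of \cite{obk}. Transmission occupies two slots of equal
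length, and there is no direct link. Relay $k$ observes $\mathbf r_k$ in the
first slot and sends $\mathbf t_k$ in the second, with
\begin{equation}
\mathbf r_k=\bH_k\mathbf x+\mathbf n_k,\qquad
\mathbf y=\sum_{k=1}^K\bG_k\mathbf t_k+\mathbf z .
\end{equation}
Here $\bH_k$ is $N\times M$, $\bG_k$ is $M\times N$, and $N\geq M$. All entries
of the channel matrices and of the noise vectors $\mathbf n_k,\mathbf z$ are
independent $\mathcal{CN}(0,1)$ variables. The channel matrices have full rank
with probability one, and we ignore the complementary event. For each channel
realization, the transmitter has power at most $P$ and each relay has power at
most $P_r$.

Let $\bH$ be the $KN\times M$ matrix obtained by stacking the $\bH_k$, and put
\begin{equation}
n=KN,\qquad \rho=\frac PM,\qquad R_S(K)=\frac M2\log(\rho n).
\end{equation}
By the cut-set bound \cite{cover,bnop}, the capacity $C(K)$ of the network is
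at most the uplink capacity
\begin{equation}
C_u(K)=\frac12\,\E\left[\max_{\bQ\succcurlyeq\mathbf 0,\ \Tr\bQ\leq P}
\log\left|\bI_n+\bH\bQ\bH^H\right|\right].
\end{equation}

\section{The Relaying Method}

\subsection{Incremental Cooperative Beamforming Scheme}

Take a singular value decomposition $\bH=\bU\bL^{1/2}\bV^H$ with $\bU$ of size
$n\times M$. Cut $\bU$ into $N\times M$ blocks $\bU_k$, so that
\begin{equation}\label{eq:block}
\bH_k=\bU_k\bL^{1/2}\bV^H .
\end{equation}
The input is $\mathbf x\sim\mathcal{CN}(\mathbf 0,\rho\bI)$. The precoding by
$\bV$ in \cite{obk} leaves this law unchanged. Define
\begin{equation}\label{eq:betak}
\beta_k=\E_{\mathbf x,\mathbf n_k}\left\|\bG_k^\dagger\bU_k^H\mathbf r_k\right\|^2
=\left\|\bG_k^\dagger\bU_k^H\right\|^2
+\rho\left\|\bG_k^\dagger\bU_k^H\bH_k\right\|^2 .
\end{equation}
Given a threshold $\beta>0$, the relays in $\mathcal A=\{k:\beta_k>\beta\}$
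stay silent. Every other relay sends
$\mathbf t_k=\alpha\bG_k^\dagger\bU_k^H\mathbf r_k$. Reference \cite{obk} takes
either $\alpha^2=P_r/\beta$ or
$\alpha^2=P_r/\max_{k\notin\mathcal A}\beta_k$. Both choices respect the power
constraint, and we use only that $\alpha^{-2}\leq\beta/P_r$.

Let $J=\frac12I(\mathbf x;\mathbf y)$ be the rate for a given realization of
the channels. The achievable rate of the scheme is $R_{ICBS}(K)=\E[J]$.

\subsection{An Equivalent Channel}

Define the Gram matrices of all the relays and of the active relays by
\begin{equation}
\bW=\sum_{k=1}^K\bH_k^H\bH_k=\bV\bL\bV^H,\qquad
\bW_a=\sum_{k\notin\mathcal A}\bH_k^H\bH_k\preccurlyeq\bW .
\end{equation}
Since $\bG_k\bG_k^\dagger=\bI$, the received signal is
$\mathbf y=\alpha\sum_{k\notin\mathcal A}\bU_k^H\mathbf r_k+\mathbf z$.
Multiplying it by the invertible matrix $\alpha^{-1}\bV\bL^{1/2}$ preserves the
mutual information. By (\ref{eq:block}), the result is
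\begin{equation}
\sum_{k\notin\mathcal A}\bH_k^H\mathbf r_k+\alpha^{-1}\bV\bL^{1/2}\mathbf z
=\bW_a\mathbf x+\mathbf w,
\end{equation}
where, given the channels, $\mathbf w$ is Gaussian and independent of
$\mathbf x$, with covariance $\bS=\bW_a+\alpha^{-2}\bW$. Hence
\begin{equation}\label{eq:rate}
J=\frac12\log\frac{\left|\bS+\rho\bW_a^2\right|}{|\bS|},\qquad
\bS\preccurlyeq\left(1+\frac\beta{P_r}\right)\bW .
\end{equation}

\section{Asymptotic Analysis}

By (\ref{eq:rate}), it is enough to show that $\bW$ and $\bW_a$ are both close
to $n\bI$. Lemma 1 bounds the two deviations by one random variable $\Delta$,
and Lemma 2 shows that $\Delta$ is small. Theorem 1 substitutes these bounds
into (\ref{eq:rate}). The results on capacity, outage, and relay power follow
from it.

For each relay, let
\begin{equation}
h_k=\|\bH_k\|^2,\qquad
Z_k=\|\bG_k^\dagger\|^2h_k(1+\rho h_k),\qquad
Y_k=h_k\,\mathbf 1\{Z_k>n\beta/2\}.
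\end{equation}
These quantities depend only on $(\bH_k,\bG_k)$, so they are i.i.d. across
$k$. Define
\begin{equation}
\Delta=\frac1n\left(\|\bW-n\bI\|+\sum_{k=1}^KY_k\right),\qquad
\delta=\frac1n\sum_{k=1}^K\E[Y_k]=\frac{\E[Y_1]}N .
\end{equation}

\begin{lemma}
We always have $\bW\preccurlyeq(1+\Delta)n\bI$. If $\Delta\leq\frac12$, then
also $\bW_a\succcurlyeq(1-\Delta)n\bI$.
\end{lemma}
\begin{IEEEproof}
Each eigenvalue of $\bW$ lies within $\|\bW-n\bI\|\leq n\Delta$ of $n$, which
proves the first claim. If $\Delta\leq\frac12$, it also gives
$\bL\succcurlyeq\frac n2\bI$, so that
$h_k=\|\bU_k\bL^{1/2}\|^2\geq\frac n2\|\bU_k\|^2$. By (\ref{eq:betak}) and the
submultiplicativity of the norm,
\begin{equation}
\beta_k\leq\|\bG_k^\dagger\|^2\|\bU_k\|^2(1+\rho h_k)\leq\frac{2Z_k}n .
\end{equation}
Thus every $k\in\mathcal A$ has $Z_k>n\beta/2$, and so
$\bH_k^H\bH_k\preccurlyeq h_k\bI=Y_k\bI$. Therefore,
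\[
\bW_a\succcurlyeq\bW-\sum_{k=1}^KY_k\bI
\succcurlyeq\left(n-\|\bW-n\bI\|-\sum_{k=1}^KY_k\right)\bI=(1-\Delta)n\bI .
\]
\end{IEEEproof}

\begin{lemma}
For all $K$ and $\beta$,
\begin{equation}
\E\left[(\Delta-\delta)^2\right]\leq\frac{6M^2}K
\qquad\mbox{and}\qquad
\delta\leq\frac{c_0}{K\beta},
\end{equation}
where $c_0$ depends only on $M$, $N$, and $P$.
\end{lemma}
\begin{IEEEproof}
Each of the $M^2$ entries of $\bW-n\bI$ is a sum of $n$ independent centered
variables of unit variance, so $\E\|\bW-n\bI\|^2=M^2n$. Also,
$\mathrm{Var}(Y_1)\leq\E[h_1^2]=MN(MN+1)\leq2M^2N^2$. Using
$(u+v)^2\leq2u^2+2v^2$, we get
\begin{equation}
\E\left[(\Delta-\delta)^2\right]
\leq\frac2{n^2}\left(M^2n+2KM^2N^2\right)\leq\frac{6M^2}K .
\end{equation}

For the second bound, let $d_i$ be the distance from row $i$ of $\bG_1$ to the
span of the other rows. By the Schur complement formula, the $i$th diagonal
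entry of $(\bG_1\bG_1^H)^{-1}$ is $d_i^{-2}$. Taking the trace gives
$\|\bG_1^\dagger\|^2=\sum_{i=1}^Md_i^{-2}$. Given the other rows, $d_i^2$ is a
sum of $N-M+1\geq1$ independent unit exponentials, so
$\Prob[d_i^2<s]\leq1-e^{-s}\leq s$. The union bound then yields
$\Prob[\|\bG_1^\dagger\|^2>t]\leq M^2/t$ for all $t>0$. Since $\bG_1$ is
independent of $h_1$,
\begin{equation}
\delta=\frac1N\,\E\Big[h_1\,\Prob\big[Z_1>n\beta/2\,\big|\,h_1\big]\Big]
\leq\frac{2M^2}{N^2}\cdot\frac{\E\left[h_1^2(1+\rho h_1)\right]}{K\beta}.
\end{equation}
The last expectation is finite and does not depend on $K$ or $\beta$.
\end{IEEEproof}

We now prove the main result.

\begin{thm}
For $P_r=P$ and $\beta=\frac1{\log K}$,
\begin{equation}\label{eq:main}
0\leq C_u(K)-R_{ICBS}(K)=O\left(\frac1{\log K}\right),
\end{equation}
and in particular this difference tends to zero. More generally, let $P_r$ and
$\beta$ depend on $K$ in any way such that $K\beta\to\infty$, and put
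$\eta=\frac\beta{P_r}+\frac1{K\beta}+\frac1{\sqrt K}$. Then
\begin{equation}\label{eq:general}
R_S(K)-O(\eta)\leq R_{ICBS}(K)\leq C_u(K)\leq R_S(K)+O(\eta).
\end{equation}
\end{thm}
\begin{IEEEproof}
By Lemma 2, $\E[\Delta]\leq\delta+M\sqrt{6/K}=O(\eta)$. For large $K$ we have
$\delta\leq\frac14$, and then Chebyshev's inequality gives
$\Prob[\Delta>\frac12]\leq96M^2/K$.

We begin with the upper bounds. Given the channels, $\mathbf y$ depends on
$\mathbf x$ only through $(\mathbf r_1,\dots,\mathbf r_K)$, so
$R_{ICBS}(K)\leq C_u(K)$ by data processing. For every admissible $\bQ$,
\begin{align}
\frac12\log\left|\bI_n+\bH\bQ\bH^H\right|
&\stackrel{(a)}{\leq}\frac M2\log\left(1+\frac{\Tr(\bW\bQ)}M\right)\nonumber\\
&\stackrel{(b)}{\leq}\frac M2\log\big(1+\rho n(1+\Delta)\big)
\stackrel{(c)}{\leq}R_S(K)+\frac M2\left(\Delta+\frac1{\rho n}\right).
\label{eq:upper}
\end{align}
Step $(a)$ is the arithmetic-geometric mean inequality for the eigenvalues of
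$\bI+\bQ^{1/2}\bW\bQ^{1/2}$, which has the same determinant as
$\bI_n+\bH\bQ\bH^H$. Step $(b)$ is Lemma 1, and $(c)$ is $\log(1+u)\leq u$.
Maximizing over $\bQ$ and averaging gives $C_u(K)\leq R_S(K)+O(\eta)$.

For the lower bound, suppose first that $\Delta\leq\frac12$. Then
\begin{equation}\label{eq:lower}
J\stackrel{(a)}{\geq}\frac12\log\frac{\rho^M|\bW_a|^2}{|\bS|}
\stackrel{(b)}{\geq}\frac M2\log\frac{\rho n(1-\Delta)^2}{(1+\beta/P_r)(1+\Delta)}
\stackrel{(c)}{\geq}R_S(K)-\frac M2\left(\frac\beta{P_r}+5\Delta\right).
\end{equation}
Step $(a)$ drops $\bS\succcurlyeq\mathbf 0$ from the numerator in
(\ref{eq:rate}). Step $(b)$ combines Lemma 1 with the bound on $\bS$ in
(\ref{eq:rate}). Step $(c)$ uses $\log(1+u)\leq u$ and
$\log(1-\Delta)\geq-2\Delta$. When $\Delta>\frac12$, we use $J\geq0$.
Averaging over the two cases,
\begin{equation}
R_{ICBS}(K)\geq R_S(K)-R_S(K)\,\Prob\left[\Delta>\tfrac12\right]
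-\frac M2\left(\frac\beta{P_r}+5\,\E[\Delta]\right)\geq R_S(K)-O(\eta),
\end{equation}
because $R_S(K)\Prob[\Delta>\frac12]=O(\log(K)/K)$. This proves
(\ref{eq:general}). For $P_r=P$ and $\beta=1/\log K$, we have
$\eta=O(1/\log K)$, which gives (\ref{eq:main}).
\end{IEEEproof}

\textit{Remark 1 -} For the limit alone, the second half of Lemma 2 can be
skipped. The law of $(h_1,Z_1)$ does not depend on $K$, so $K\beta\to\infty$
implies $\delta\to0$ by dominated convergence. The limit therefore holds for
any fixed law of i.i.d. full-rank downlink matrices independent of the uplink.

\textit{Remark 2 -} The upper bound in \cite{obk} ends with
$\frac M2\log(1+\rho\,\E[\Tr\bW])$, which is evaluated there as
$\frac M2\log(1+\rho n)$. In fact $\E[\Tr\bW]=Mn$, so that bound exceeds
$R_S(K)$ by $\frac M2\log M$ in the limit. Step $(b)$ of (\ref{eq:upper})
repairs this by using the largest eigenvalue of $\bW$ instead of its trace.

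\begin{corr}
Let $P_r=P$, and let $R_{AF}(K)$ be the best rate of AF relaying. Each of
$C(K)$, $C_u(K)$, $R_{AF}(K)$, and the rate of ICBS with $\beta=1/\sqrt K$
equals $\frac M2\log\left(\frac{KNP}M\right)+O\left(\frac1{\sqrt K}\right)$.
\end{corr}
\begin{IEEEproof}
This threshold gives $\eta=O(1/\sqrt K)$ in (\ref{eq:general}), and
$R_{ICBS}\leq R_{AF}\leq C\leq C_u$.
\end{IEEEproof}

\begin{corr}
Let $P_r=P$ and $\beta=\frac1{\log K}$. There is a constant $c$ such that
\begin{equation}
\Prob\left[J<C_u(K)-\frac c{\log K}\right]=O\left(\frac{\log^2K}K\right).
\end{equation}
\end{corr}
\begin{IEEEproof}
For large $K$, Lemma 2 gives $\delta\leq\frac1{2\log K}$, and hence
$\Prob[\Delta>\frac1{\log K}]\leq24M^2\log^2(K)/K$. Outside this event,
(\ref{eq:lower}) and (\ref{eq:general}) give $J\geq C_u(K)-O(1/\log K)$.
\end{IEEEproof}

Finally, we let the relay power decrease with $K$.

\begin{thm}
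If $KP_r\to\infty$, then ICBS with $\beta=\sqrt{P_r/K}$ satisfies
\begin{equation}
0\leq C_u(K)-R_{ICBS}(K)=O\left(\frac1{\sqrt{KP_r}}+\frac1{\sqrt K}\right).
\end{equation}
If $KP_r\to0$, then $C_u(K)-C(K)\to\infty$, so no scheme approaches $C_u(K)$.
\end{thm}
\begin{IEEEproof}
The first claim is (\ref{eq:general}), since
$\beta/P_r=1/(K\beta)=1/\sqrt{KP_r}$. For the second, let
$\bG=[\bG_1|\cdots|\bG_K]$. Even with fully cooperating relays, the received
signal power is at most $KP_r\|\bG\|^2$, and $\E\|\bG\|^2=MNK$. The downlink
cut and Jensen's inequality give $C(K)\leq\frac M2\log(1+NK^2P_r)$, so
$R_S(K)-C(K)\to\infty$. Since $C_u(K)$ does not depend on $P_r$, Corollary 1
gives $C_u(K)-R_S(K)\to0$, and the claim follows.
\end{IEEEproof}

\section{Conclusion}

The rate of ICBS is governed by two Gram matrices, and one second-moment
estimate shows that both are close to $KN\bI$. This proves the main theorem of
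\cite{obk} with its $O(1/\log K)$ gap. With other thresholds, the same proof
locates the capacity to within $O(1/\sqrt K)$ and shows that the gap vanishes
whenever the total relay power tends to infinity.

\end{document}
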